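\documentclass[a4paper,11pt]{article}
\usepackage{jcappub}
\usepackage[T1]{fontenc}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\tr}{\operatorname{tr}}

\title{Asymptotically flat wormholes in Randall-Sundrum braneworld}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{Braneworld gravity has long been expected to hold wormholes open without exotic matter. Most of the evidence comes from the effective four-dimensional equations, in which the Weyl curvature of the bulk is chosen by hand. In this work we solve the five-dimensional problem. We prove that, for every positive brane tension, the Randall-Sundrum II model has static traversable wormholes with both mouths in a single asymptotically flat brane. The bulk is smooth, contains only its cosmological constant and tends to the Randall-Sundrum vacuum. The brane matter strictly obeys the null, weak and dominant energy conditions everywhere. Topological censorship therefore fails on the brane. Moreover, the passage through the throat can be faster than any outside route on the brane by an arbitrarily large factor.}

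\begin{document}
\maketitle

\section{Introduction}\label{sec:int}

In the Randall-Sundrum (RS) II model \cite{rs}, our universe is a brane of tension $\sigma>0$ in a five-dimensional (5D) bulk with a negative cosmological constant. The Einstein equations on the brane acquire a term quadratic in the matter and a non-local term $\mathcal E_{\mu\nu}$, which comes from the bulk Weyl tensor \cite{sms}. These terms are of interest for wormhole (WH) physics. In General Relativity (GR), a traversable WH requires matter that violates the null energy condition (NEC) \cite{mt}. More generally, topological censorship prevents observers in an asymptotically flat space-time obeying the NEC from crossing a handle and returning to infinity \cite{fsw}.

Many WHs are known to solve the effective 4D equations without exotic matter. Among them are the metrics of vanishing scalar curvature \cite{dkmv,cfm,bk} and the class of Ref.~\cite{lobo}. Banerjee, Moraes, Correa and Ribeiro \cite{bmcr} imposed conformal motion, postulated equations of state for the Weyl stresses, and reported non-exotic WHs for a range of positive $\sigma$. Their metrics have $g_{tt}\propto r^2$, so they are not asymptotically flat. The effective equations are not closed, and solving them does not show that the chosen $\mathcal E_{\mu\nu}$ comes from a globally regular bulk.

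Explicit 5D WH metrics have been obtained by adding a bulk fluid \cite{neves} or a phantom scalar field \cite{acl}. Branes with a throat also occur in expanding bubbles of nothing \cite{fh,iso,tsi}, which are not static.

The closest work to ours is that of Maldacena and Milekhin \cite{mm}. They added a bulk gauge field to the RS II model and argued, by matching approximate solutions, that it has traversable WHs with both mouths in the same universe. They also explained why 5D topological censorship allows this: a loop through the WH can be contracted in the bulk. Their mouths must orbit each other or be held apart, the passage takes longer than the outside route, and a full 5D solution is not constructed.

Here we prove the following result, which needs no bulk field and no assumption on $\mathcal E_{\mu\nu}$.

\medskip
\noindent\textbf{Theorem.} {\itshape For every $\sigma>0$ and every $0<\delta<1/2$, the RS II model has a static, $Z_2$-symmetric solution with these properties.
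\begin{enumerate}
\item[(i)] The bulk is smooth on each side of the brane, spatially complete, and solves the vacuum equations with the RS cosmological constant. Its lapse is positive, and its metric tends to the RS vacuum at large distances, both along the brane and towards the Poincar\'e horizon.
\item[(ii)] The brane is smooth, asymptotically flat, geodesically complete and free of horizons. Its spatial topology is $\mathbb R^3\#(S^1\times S^2)$, that is, Euclidean space with one handle.
\item[(iii)] The density and principal pressures of the brane matter obey $\rho>|p_i|$ everywhere, and decay as the inverse fourth power of the distance.
\item[(iv)] The handle contains a throat, namely a non-separating sphere that locally minimizes area. For some $R_0>0$, each side of the throat contains a shell $(1+\delta)R_0\le R\le R_0/\delta$ on which the brane metric is $\delta$-close to
\begin{equation}\label{flamm}
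-dt^2+\frac{dR^2}{1-R_0/R}+R^2(d\theta^2+\sin^2\theta\,d\phi^2).
\end{equation}
Closeness is in $C^1$, in units of $R_0$, after one constant rescaling of $t$.
\end{enumerate}}

The solution is assembled from three blocks of very different sizes. The smallest contains the throat and ends in a narrow cone. The second is a funnel, in which gravity opens this cone until it is almost flat. The largest is a weak-field braneworld star, which supplies the RS asymptotics.

Section \ref{sec:fe} gives the field equations and expresses the energy conditions geometrically. The blocks are built in Section \ref{sec:bl} and joined into an exact bulk solution in Section \ref{sec:ws}. Section \ref{sec:ec} verifies the energy conditions and completes the proof. Section \ref{sec:con} discusses the result and its limitations.

\section{Field equations in the bulk and on the brane}\label{sec:fe}

The bulk consists of two copies of $\mathbb R\times\Omega$, joined along the brane $\mathbb R\times\partial\Omega$. Its metric is $-V^2dt^2+h$, where $V>0$ and $h$ is a Riemannian metric on the 4D manifold $\Omega$. The bulk equations and the Israel junction condition are \cite{sms}
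\begin{equation}\label{fe}
R_{AB}=-4\tau^2g_{AB},\qquad K_{\mu\nu}-Kg_{\mu\nu}=\frac{3\tau}{\sigma}\,(T_{\mu\nu}-\sigma g_{\mu\nu}).
\end{equation}
Here $\tau=(4\pi G_N\sigma/3)^{1/2}$ is the inverse anti-de Sitter (AdS) radius, and $K_{\mu\nu}$ refers to the unit normal $n$ pointing out of $\Omega$. The Gauss and Codazzi equations then give the effective 4D equations and the conservation of $T_{\mu\nu}$.

As in \cite{mt}, we construct the geometry and read off the matter. Let $k_1,k_2,k_3$ be the principal curvatures of $\partial\Omega$, positive for a Euclidean ball, and let $k_t=n(\log V)$. Eq.~\eqref{fe} gives
\begin{equation}\label{rho}
\rho=\frac{\sigma}{3\tau}(k_1+k_2+k_3-3\tau),\qquad \rho+p_i=\frac{\sigma}{3\tau}(k_i-k_t).
\end{equation}
The strict dominant energy condition $\rho>|p_i|$, which implies the null and weak ones, is therefore
\begin{equation}\label{adm}
0<k_i-k_t<2(k_1+k_2+k_3-3\tau),\qquad i=1,2,3.
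\end{equation}
We call a boundary \emph{admissible} if it obeys \eqref{adm}. A constant rescaling of the metric changes $\tau$ and preserves admissibility, so one solution with $\tau=1$ proves the theorem for every $\sigma>0$. We will also use $\tau=0$, the limit of distances much smaller than the AdS radius.

\subsection{Admissible boundaries}

Write $\Omega=\{f\le0\}$ locally, and put $f_V=\langle\nabla f,\nabla\log V\rangle$ and $Q=\nabla^2f-f_Vh$. Condition \eqref{adm} becomes
\begin{equation}\label{admf}
Q(e,e)>0,\qquad 2\tr_\Pi Q-Q(e,e)+6(f_V-\tau|\nabla f|)>0,
\end{equation}
where $\Pi$ is the tangent space of $\partial\Omega$ and $e\in\Pi$ is any unit vector. We need three consequences.

\paragraph{(a) Perturbations.} On compact sets, admissibility survives $C^1$-small changes of $(V,h)$, $C^2$-small changes of the boundary and small changes of $\tau$. It also survives the addition of any positive semidefinite form to $\nabla^2f$.

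\paragraph{(b) Corners.} Suppose $\Omega$ is an intersection of finitely many domains $\{f_j\le0\}$ whose boundaries are admissible where they meet $\Omega$. Suppose the corners form a compact set, and that at each corner some vector points strictly into all the domains. Then the corners can be rounded, within an arbitrarily small neighbourhood, to give a smooth admissible boundary.

To see this, replace $f_j$ by $(e^{\mu f_j}-1)/\mu$, which adds $\mu\,df_j^2$ to $Q$ on $f_j=0$. The resulting additions to \eqref{admf} are non-negative. The first vanishes only for tangent $e$, and the second only for tangent $\Pi$. By compactness, for large $\mu$ the inequalities hold near the corners for \emph{all} 3-planes $\Pi$ and unit $e\in\Pi$. Now take a regularized maximum of the $f_j$. Its gradient is a non-zero convex combination of their gradients. Its Hessian is the same combination of their Hessians plus a positive semidefinite form. Since the left sides of \eqref{admf} are concave in $(\nabla f,\nabla^2f)$, they remain positive.

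\paragraph{(c) Nearly conical boundaries.} In coordinates $(x,y)\in\mathbb R^3\times\mathbb R$ we write $s=|x|$, $r=(s^2+y^2)^{1/2}$ and $h_E$ for the Euclidean metric. Let $\Omega=\{y\ge F(s)\}$, with $c/2\le F'\le2c$ for some $c>0$. Suppose that on the boundary
\[
|h-h_E|+s|\partial h|+s|\partial\log V|\le E(s).
\]
There is a constant $C$, depending only on $c$, such that the boundary is admissible wherever
\begin{equation}\label{cone}
sF''>CE,\qquad E+\tau s<1/C.
\end{equation}
Indeed, for $f=F(s)-y$ we have $Q=\partial^2f+O(E/s)$, and $\partial^2f$ has eigenvalues $F'',F'/s,F'/s$ in the $x$ directions. Thus $Q$ is positive on $\Pi$, and $2\tr_\Pi Q-Q(e,e)\ge\tr_\Pi Q$ is at least a fixed multiple of $1/s$. The remaining terms in \eqref{admf} are $O(E/s+\tau)$.

\subsection{Gauge fixing}

For static fields, the bulk equation is equivalent to $\Ric=-4\tau^2g$ for the Riemannian metric $g=V^2dt^2+h$. We work with this metric. All tensors are invariant under translations and reflection of $t$, and words such as ``compact'' refer to the spatial slice.

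For a symmetric tensor $q$ and a one-form $Z$, let
\[
\hat q=q-\tfrac12(\tr q)g,\qquad Bq=-\operatorname{div}\hat q,\qquad (DZ)_{AB}=\nabla_{(A}Z_{B)}.
\]
Given an approximate solution $\bar g$, we will solve the elliptic system
\begin{equation}\label{gf}
\mathcal F(q)\equiv\Ric(g)+4\tau^2g+D_gW=0,\qquad g=\bar g+q,\qquad W=B_{\bar g}q.
\end{equation}
Its linearization at $q=0$ is $L/2$, where $L=\Delta_L+8\tau^2$ and $\Delta_L=\nabla^*\nabla+\cdots$ is the Lichnerowicz operator. This operator commutes with $q\mapsto\hat q$. On an Einstein background, diffeomorphism invariance and the Bianchi identity give
\begin{equation}\label{comm}
LD=DP,\qquad BL=PB,\qquad P\equiv2BD=\nabla^*\nabla+4\tau^2.
\end{equation}

The gauge term is removed by the maximum principle of \cite{flw}. Applying $B_g$ to \eqref{gf} gives $\nabla^*\nabla W=\Ric(W)$, and hence
\begin{equation}\label{mp}
\Delta|W|^2-W\cdot\nabla|W|^2=2|\nabla W|^2+8\tau^2|W|^2.
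\end{equation}
For $\tau>0$, $|W|^2$ has no positive interior maximum. So if $W$ vanishes on the boundary and tends to zero at infinity, then $W=0$ and $g$ solves the bulk equation.

\section{Building blocks of the wormhole}\label{sec:bl}

A \emph{block} is a simply connected 4D manifold $N$ with connected boundary, a static Einstein metric that extends slightly beyond $\partial N$, and a closed domain $\Omega\subset N$. The boundary $\partial N$ is auxiliary, since $N\setminus\Omega$ will be discarded at the end. Except possibly at one tip, $\Omega$ lies in the interior of $N$ and has a smooth admissible boundary. Blocks are connected through two kinds of regions.
\begin{itemize}
\item At a \emph{tip of slope} $c$, located at $o\in\partial N$, there are coordinates centred at $o$ with $N=\{y\ge0\}$ and $h(o)=h_E$. In them $\Omega=\{y\ge F(s)\}$, where $F(0)=0$, $F'(0)=c$, and $s^{1/2}F''$ lies between two positive constants.
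\item On a \emph{flat end of slope} $c$, outside a compact set, $N=\{y\ge0\}$ and
\begin{equation}\label{end}
\Omega=\{y\ge cs-s^{1/2}-A\}
\end{equation}
for a constant $A$. There $h-h_E$ and $V-1$ are $O(1/r)$, and each derivative gains a factor $1/r$.
\end{itemize}
The reflections $x_i\to-x_i$ will extend to isometries of every block. All choices and all tensors below are taken invariant under them.

\subsection{The throat}\label{sec:throat}

This block has $\tau=0$, $V=1$, one flat end and no tip. Thus $h$ is Ricci flat, and admissibility means strict convexity. Its core is the static Kaluza-Klein bubble \cite{gp}, for which $h$ is the Euclidean Schwarzschild metric. To obtain a flat end, we use a Euclidean version of the accelerating pair of opposite masses of \cite{bs,ik}.

\paragraph{The metric.} Relate Weyl coordinates $(\varpi,\zeta)$ to $\xi_1,\xi_2\ge0$ by $\zeta+i\varpi=(\xi_1+i\xi_2)^2/2$. The Weyl metric
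\begin{equation}\label{weyl}
h=e^{2u}\xi_1^2d\psi^2+\gamma,\qquad \gamma=e^{-2u}\left[e^{2v}(d\xi_1^2+d\xi_2^2)+\xi_2^2d\phi^2\right]
\end{equation}
is Ricci flat if $u$ is harmonic in the flat 3-space with cylindrical coordinates $(\varpi,\zeta,\phi)$ and
\begin{equation}\label{veq}
\partial_*v=\varpi\,(2\partial_*\log\xi_1+\partial_*u)\,\partial_*u,\qquad \partial_*=\partial_\varpi-i\partial_\zeta.
\end{equation}
For $u=v=0$ it equals $h_E$, with $x=(\xi_2\cos\phi,\xi_2\sin\phi,\xi_1\sin\psi)$ and $y=\xi_1\cos\psi$.

Take a small $d>0$, put $m=d^2$, and choose
\begin{equation}\label{pot}
u=-\frac12\int_{1/2-m}^{1/2+m}\frac{d\zeta'}{\sqrt{\varpi^2+(\zeta-\zeta')^2}}
+\frac{a}{\sqrt{\varpi^2+(\zeta-\frac12+d)^2}},\qquad
a=\frac{d^2-m^2}{2m}\operatorname{artanh}2m.
\end{equation}
Note that $a/m\to1$ as $d\to0$. We set $v=0$ on the axis $\zeta>1/2+m$.

The first term in \eqref{pot} is a Schwarzschild rod. It lies in an external potential, equal to $\log\xi_1$ plus the second term, and $a$ makes this potential equal at the two ends of the rod. This is the regularity condition of Geroch and Hartle \cite{gh}. It ensures that both adjacent parts of the axis are regular and that the rod is a smooth horizon. Hence, when $\psi$ has a suitable period $\beta$, the metric $h$ is smooth across a sphere on which $\partial_\psi$ vanishes, the bolt. At distances of order $m$ from the rod, the external potential tends to zero as $d\to0$, together with its rescaled derivatives. Therefore $h/m^2$ converges smoothly on compact sets to the Euclidean Schwarzschild metric of unit mass, and $\beta/m\to8\pi$.

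We also need estimates away from the bolt. Let $\bar r=|\xi_1-1+i\xi_2|$, $\langle s\rangle=(1+s^2)^{1/2}$ and
\[
F_0(s)=\langle s\rangle-\langle s\rangle^{1/2}-\tfrac12,\qquad \mathcal D=\{\xi_1-1\ge dF_0(\xi_2/d)\}.
\]
The region $\mathcal D$ contains the rod, and its points are at a distance comparable to $d+\bar r$ from the point source. The Weyl distance $R_W$ from the centre of the rod is comparable to $\bar r(1+\bar r)$. Since $|\varpi\,\partial_*\log\xi_1|\le1$, Eqs.~\eqref{veq} and \eqref{pot} give $u=O(m/R_W)$ and $\partial_*v=O(m/R_W^2)$ on $\mathcal D\cap\{\bar r\ge4m\}$. Integrating from the axis gives $v=O(m/R_W)$. On this set, uniformly in $d$,
\begin{equation}\label{near}
h-h_E=O(m/\bar r),
\end{equation}
and each derivative gains a factor $1/\bar r$.

The same estimates give $u,v=O(r^{-2})$ in all directions outside a large ball, where $u$ and $v$ are smooth in $\xi_1^2$ and $\xi_2^2$. On $\xi_1=0$, Eq.~\eqref{veq} gives $\partial_\zeta v=2\partial_\zeta u$, so $v=2u$ there. Consequently, if $\psi$ is instead given period $2\pi$, Eq.~\eqref{weyl} defines a smooth asymptotically Euclidean metric outside a ball in $\mathbb R^4$.

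\paragraph{The domain.} Put $\psi_0=\beta/8$ and $c_1=2\cot\psi_0$. We intersect the three regions
\begin{equation}\label{three}
|\psi|\le\psi_0,\qquad y-1\ge dF_0(s/d),\qquad y\ge c_1s-s^{1/2}-A.
\end{equation}
The first is a wedge whose faces meet at a right angle on the bolt. The other two impose no restriction near the bolt. The intersection lies over $\mathcal D$, because $y\le\xi_1$ and $s\ge\xi_2$.

The Euclidean Hessian of $dF_0(|x|/d)$ is at least a fixed multiple of $d^{1/2}(d+s)^{-3/2}$. On the second boundary, for $|\psi|\le2\psi_0$, the Christoffel symbols are $O(d^2(d+s)^{-2})$ by \eqref{near}. That boundary is thus strictly convex for small $d$. Once $d$ is fixed, we take $A$ large. The relevant part of the third boundary has $s\ge A/c_1$, so it is admissible by \eqref{cone}. Outside a compact set, the third region lies inside the other two. Only compact parts of the wedge faces therefore occur.

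These faces are totally geodesic, and we must bend them. Each extends smoothly through the bolt and has induced metric $\gamma$. Displace it outwards by $\epsilon\Theta$, where $\Theta$ is a function on the face. By the Gauss equation and Ricci flatness, its second fundamental form becomes
\begin{equation}\label{bend}
\epsilon\,(\Theta\Ric_\gamma-\nabla_\gamma^2\Theta)+O(\epsilon^2).
\end{equation}

To find $\Theta$, let $\varsigma$ be the $\gamma$-distance from the bolt for $\bar r\le K_0m$, let $\varsigma=\bar r$ for $\bar r\ge2K_0m$, and interpolate in between. For $K_0$ large and then $d$ small, $\varsigma$ has no critical points and its positive level sets are strictly convex. In the first region this follows from the Schwarzschild limit. Elsewhere it follows from \eqref{near}, since in the transition zone the two functions differ by a relative error $O(K_0^{-1}\log K_0)$, with two derivatives.

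Let $e$ be a unit vector tangent to a level set. The Hessian of $\varsigma$ vanishes on the bolt. There the Schwarzschild limit shows that $\partial_\varsigma[\nabla^2\varsigma(e,e)]$ and $\Ric_\gamma(e,e)$ are positive. So, on the compact set of interest, $\nabla^2\varsigma(e,e)\ge c_0\varsigma$ and $|\Ric_\gamma|\le C_0$ for some positive constants. Choose $T$ with $c_0T\tanh T\ge C_0+1$, and set $\Theta=1+\cosh T-\cosh\mu\varsigma$. This function is smooth across the bolt, and the bracket in \eqref{bend} equals $\cosh\mu\varsigma$ times
\begin{equation}\label{form}
\mu^2d\varsigma^2+\mu\tanh(\mu\varsigma)\,\nabla^2\varsigma+\frac{\Theta}{\cosh\mu\varsigma}\Ric_\gamma.
\end{equation}

For large $\mu$ this form is positive definite. Its tangential part is at least $1$ where $\mu\varsigma\ge T$, because $|\Theta|\le\cosh\mu\varsigma$ there. Where $\mu\varsigma\le T$, we have $\Theta\ge1$ and $\Ric_\gamma(e,e)>0$, so the tangential part again has a positive lower bound independent of $\mu$. The normal entry is of order $\mu^2$. In a fixed neighbourhood of the bolt, $\varsigma$ is a distance function and the mixed entries are $O(1)$. Outside it they are $O(\mu)$, while the tangential part is of order $\mu$. In both cases the diagonal terms dominate.

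For small $\epsilon$ the displaced faces are therefore strictly convex. Away from the bolt, the regions \eqref{three} are convex in the coordinates $(x,y)$ and have a common interior point, so (b) applies to all corners. Rounding them gives a domain $\Omega_1$ with smooth admissible boundary.

In flat space, \eqref{three} would define a convex body with boundary $\mathbb R^3$. Up to diffeomorphism, $\Omega_1$ is this body with a tube $\{\bar r<4m\}$ between the two faces removed, and replaced by the product of $S^2$ with a circular sector. Hence $\Omega_1$ is simply connected. Its boundary is $\mathbb R^3$ with two balls removed and a cylinder $S^2\times[0,1]$ inserted, so
\begin{equation}\label{top}
\partial\Omega_1\cong\mathbb R^3\#(S^1\times S^2).
\end{equation}

Finally, choose $y_0$ large. Take a thin neighbourhood of the compact part $y\le y_0$ of $\Omega_1$, attach the half-space $y\ge y_0$ with the asymptotically Euclidean metric found above, and smooth the edge. The two pieces meet only within $|\psi|<\psi_0$, where their metrics agree, so the different periods of $\psi$ cause no conflict. After a shift of $y$, this is a block $(N_1,\Omega_1)$ with a flat end of slope $c_1$.

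\subsection{The funnel}

Given $0<c_2<c_1$, we construct a block with $\tau=0$, a tip of slope $c_1$ and a flat end of slope $c_2$. As in \cite{cgkm}, we place the brane in a black hole bulk. The black hole itself will lie outside the block. We use the 5D Schwarzschild metric with areal radius $1/\nu$,
\[
V^2=1-\nu^2,\qquad h=\frac{d\nu^2}{\nu^4V^2}+\frac{d\chi^2+\sin^2\chi\,(d\theta^2+\sin^2\theta\,d\phi^2)}{\nu^2}.
\]

Send light rays from the point $\nu=\nu_0$, $\chi=0$ at the angle $\alpha=\operatorname{arccot}c_1$ to the outward axis. They obey
\begin{equation}\label{ray}
\chi(\nu)=\int_\nu^{\nu_0}\frac{b\,d\nu'}{J(\nu')},\qquad J^2=1-b^2\nu^2(1-\nu^2),\qquad b=\frac{\sin\alpha}{\nu_0\sqrt{1-\nu_0^2}}.
\end{equation}
The final angle $\chi_\infty=\chi(0)$ tends to $\alpha$ as $\nu_0\to0$. It is continuous in $\nu_0$ up to the value $\nu_0>1/\sqrt2$ at which $b=2$, where it diverges. We may therefore choose $\nu_0$ so that $\operatorname{arccot}c_2<\chi_\infty<\pi/2$.

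The rays bound a domain around the axis. Its meridian curvature equals $k_t$, because the rays are null geodesics. Its outward normal has components $(-b\nu V,J)$ along the outward radial and $\chi$ directions. Thus $k_t$ and the two angular curvatures $k_\theta$ satisfy
\begin{equation}\label{kk}
k_t=-b\nu^4,\qquad k_\theta+k_t=\nu\,(J\cot\chi-b\nu).
\end{equation}
Now
\[
\frac{d}{d\nu}\arctan\frac{b\nu}{J}=\frac bJ\,\frac{1-b^2\nu^4}{1+b^2\nu^4}\le\frac bJ,
\]
so $\arctan(b\nu/J)\le\chi_\infty-\chi<\pi/2-\chi$. It follows that $k_\theta>|k_t|$. This gives all of \eqref{adm}, except that the meridian NEC is saturated.

Use isotropic coordinates, with the origin moved to the source of the rays, and let $N_2=\{y\ge0\}$. This half-space does not meet the horizon. The optical metric $h/V^2$ is conformally flat, with refractive index decreasing outwards, so the rays bend towards the black hole. They form a graph $y=F(s)$ whose slope decreases from $c_1$ to $\cot\chi_\infty\in(0,c_2)$. For large $A$, this graph crosses $y=c_2s-s^{1/2}-A$ once, transversally, at some $s\ge A/c_2$. From there on the second graph is admissible by \eqref{cone}.

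The function $F$ solves a smooth equation $F''=\mathcal R(s,F,F')$. Replace it by the solution of $F''=\mathcal R+\epsilon s^{-1/2}$ with the same initial data, for small $\epsilon>0$. The change is $C^1$-small up to the crossing. Hence $k_\theta>|k_t|$ persists, also near $s=0$, where $k_\theta\to+\infty$ and $k_t$ is bounded. The meridian curvature now exceeds $k_t$, so the graph is admissible, and it has a tip of slope $c_1$. Intersecting the regions above the two graphs and rounding the corner gives $\Omega_2$.

\subsection{The star}

The last block has $\tau=1$, a tip and an AdS end. We follow the existence method of Graham and Lee \cite{gl}, with a weight adapted to the Poincar\'e horizon, and place the brane near the conformal boundary as in \cite{hss}.

On hyperbolic space, $g_H=(dt^2+dx^2+dz^2)/z^2$, define
\begin{equation}\label{w}
w=\frac{z^3}{(1+s^2+z^2)^2},\qquad\text{so that}\qquad
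-\Delta w=3w+\frac{4z^5(7+s^2+z^2)}{(1+s^2+z^2)^4}\ge3w.
\end{equation}
Here $L=\nabla^*\nabla-2$ on trace-free tensors and $L=\nabla^*\nabla+8$ on the trace. By Kato's inequality, the Green kernel of $L$ is bounded by that of $-\Delta-2$. By \eqref{w}, the latter maps $w$ to a function not exceeding $w$. Since $|\nabla\log w|$ is bounded, local elliptic estimates now show that $L^{-1}$ maps sources with $L^8$ norm $O(w)$ on unit balls to tensors with $W^{2,8}$ norm $O(w)$ on unit balls. The same holds for $P^{-1}$.

Take the Newtonian potential
\[
\Phi=-\frac1{1+\langle s\rangle},\qquad
\Delta_x\Phi=\frac{2\langle s\rangle+1}{\langle s\rangle^3(1+\langle s\rangle)^2}\ge\frac1{2\langle s\rangle^4}.
\]
For small $M>0$, let $g_\partial=(1+2M\Phi)dt^2+(1-2M\Phi)dx^2$. Up to $O(M^2\langle s\rangle^{-4})$, its Schouten tensor $S=\frac12(\Ric-\frac16Rg_\partial)$ has components
\begin{equation}\label{sch}
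S^i{}_j=\tfrac13M\Delta_x\Phi\,\delta^i_j,\qquad S^t{}_t=-\tfrac23M\Delta_x\Phi.
\end{equation}
Let $\bar g=(dz^2+g_\partial-z^2S)/z^2$ for $z\le\langle s\rangle/2$ and $\bar g=g_H$ for $z\ge\langle s\rangle$, interpolating with a cutoff in $z/\langle s\rangle$. The first expression is the Fefferman-Graham expansion through order $z^3$. Thus $|\Ric(\bar g)+4\bar g|=O(Mz^4\langle s\rangle^{-5})$ for $z\le\langle s\rangle$, and the error is $O(Mw)$ everywhere.

Since $\bar g-g_H=O(M)$ with all derivatives, the contraction mapping theorem solves \eqref{gf} with $q=O(Mw)$. Elliptic regularity gives the same bound for all derivatives. By \eqref{mp}, $\bar g+q$ is Einstein.

On the boundary of $\{z\ge z_0\}$, for $z_0<1/2$, we find
\[
K^\mu{}_\nu=\delta^\mu_\nu+z_0^2S^\mu{}_\nu+O(Mz_0^3\langle s\rangle^{-4}).
\]
By \eqref{sch}, both $k_1+k_2+k_3-3$ and $k_i-k_t$ are of the form
\begin{equation}\label{dust}
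Mz_0^2\,\Delta_x\Phi\,[1+O(z_0+M)].
\end{equation}
Fix a small $z_0$. The boundary is then admissible for all small $M$, with a margin proportional to $\langle s\rangle^{-4}$.

Let $N_3$ be $\{z>0\}$ minus the open coordinate ball of radius $z_0/4$ whose highest point is $o=(0,z_0)$. In rotationally symmetric coordinates at $o$ with $N_3=\{y\ge0\}$ and $h(o)=h_E$, the surface $z=z_0$ is a smooth graph $y=F_*(s)$. Near $o$, replace $F_*$ by
\begin{equation}\label{tip}
\max\{F_*,\ F_*+c_2(s+s^{3/2})-\kappa s^2\},
\end{equation}
with $\kappa>0$ small and then $c_2>0$ much smaller. The function $|x|+|x|^{3/2}$ is convex and has bounded gradient, so the second graph is admissible by (a). The graphs cross transversally at a small value of $s$. Rounding that corner gives $\Omega_3$, with a tip of slope $c_2<c_1$. This is the value of $c_2$ that we use for the funnel.

\section{Wormhole solutions}\label{sec:ws}

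\subsection{The linear problem on a block}

Let $\varrho$ be a positive length scale equal to $r$ near a tip and on a flat end, and to $1$ on the AdS end. Put $\omega=\varrho^{-1/2}$ on the first two blocks and $\omega=\varrho^{-1/2}w$ on the star. Cover the block, without its tip, by balls and half-balls whose radii are a small multiple of $\varrho$. Rescale each to unit size, together with the tensors on it. We define $\|q\|$ as the supremum of $\omega^{-1}$ times the local $W^{2,8}$ norm. In particular,
\begin{equation}\label{sob}
|q|+\varrho|\nabla q|\le C\omega\|q\|.
\end{equation}
Sources $f$ and boundary one-forms $\varphi$ are measured in the same way, in $L^8$ and $W^{7/8,8}$ respectively. We claim that \emph{on each block the operator
\begin{equation}\label{A}
\mathcal Aq=(Lq,\ Bq|_{\partial N})
\end{equation}
has a bounded right inverse.} For the star it suffices to treat $g_H$, because $N_3$ is independent of $M$ and right invertibility survives small perturbations. We then fix $M$ accordingly.

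The proof adapts Anderson's argument for Einstein manifolds with boundary \cite{and}. It uses the following extension theorem \cite{and,ah}: on a simply connected analytic Riemannian manifold, if $\Psi$ is an analytic symmetric tensor, then a solution of $DZ=\Psi$ on a connected open subset extends uniquely to the whole manifold. Einstein metrics are analytic in harmonic coordinates, and so are solutions of $L\Psi=0$.

\paragraph{The range is closed.} Consider first the flat half-space, and let $a,b$ label the $x$ directions. Impose $\hat q_{tt}=\hat q_{ab}=0$ at $y=0$. The condition $Bq=\varphi$ becomes
\[
\partial_y\hat q_{ay}=-\varphi_a,\qquad \partial_y\hat q_{yy}=-\varphi_y-\partial_a\hat q_{ay}.
\]
Thus $\mathcal Aq=(f,\varphi)$ reduces to successive scalar Dirichlet and Neumann problems, solved by the method of images. For sources of size $r^{-5/2}$ and boundary data of size $r^{-3/2}$, the integrals converge at zero and at infinity and give $q=O(r^{-1/2})$. With local estimates, this is a bounded right inverse.

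By perturbation we obtain local right inverses near each point, near the tip and on a flat end. On the AdS end we use $L^{-1}$. Patching with finitely many cutoffs gives a bounded $\mathcal G$ with $\mathcal A\mathcal G=1+\mathcal K$. The remainder $\mathcal K$ consists of commutators with cutoffs. It gains a derivative, and its values are supported in a fixed compact set away from the tip. So $\mathcal K$ is compact, and the range of $\mathcal A$ is closed and of finite codimension.

It remains to show that a bounded functional $\Xi$ annihilating the range is zero. Then $\mathcal A$ is onto, and the Fredholm property of $1+\mathcal K$ provides a bounded right inverse. Since $\Xi=-\Xi\mathcal K$, it is enough to show that $\Xi$ vanishes on data with compact support away from the tip.

\paragraph{An obstruction is pure gauge.} On such data,
\[
\Xi(f,\varphi)=\langle\hat\Psi,f\rangle+\langle Y,\varphi\rangle,
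\]
where $\Psi$ is locally in $L^{8/7}$ and $Y$ is a distribution supported on $\partial N$, locally in $W^{-1,8/7}$. Extend $\Psi$ by zero to a slightly larger Einstein manifold, with the tip deleted. The condition $\Xi\mathcal A=0$ reads
\begin{equation}\label{adj}
L\Psi+DY=0.
\end{equation}

In a small ball about a boundary point, solve $PZ_0=-Y$ with $Z_0\in W^{1,8/7}$. By \eqref{comm} and \eqref{adj}, $L(\Psi-DZ_0)=0$, so $\Psi-DZ_0$ is analytic. Outside $N$ it equals $D(-Z_0)$. The extension theorem gives $Z_1$ on the whole ball with $DZ_1=\Psi-DZ_0$ and $Z_1=-Z_0$ outside $N$. Hence $Z=Z_0+Z_1$ obeys
\begin{equation}\label{pg}
DZ=\Psi,\qquad Z=0\ \text{outside }N.
\end{equation}
A Killing field that vanishes on an open set is zero, so these local solutions are unique. They patch together along the connected boundary, and the extension theorem continues $Z$ through the simply connected interior. By uniqueness, $Z$ is static and reflection invariant.

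Furthermore $D(PZ+Y)=L\Psi+DY=0$, and $PZ+Y$ vanishes outside $N$. Therefore $PZ=-Y$. In particular $PZ=0$ inside $N$. Since $Z$ is locally in $W^{1,8/7}$ and vanishes outside $N$, it has zero boundary values, and it is smooth up to the boundary away from the tip.

\paragraph{The obstruction vanishes.} On a half-annulus of radius $r$, near the tip or on a flat end, boundedness of $\Xi$ shows that the $L^{8/7}$ mean of $\Psi$ is $O(r^{5/2-4})$. Korn's inequality for fields vanishing on the flat face bounds the mean of $Z$ by $r$ times this. Elliptic estimates then give $|Z|=O(r^{-1/2})$. Thus $Z\to0$ on a flat end.

On the AdS end we argue differently. The map $\varphi\mapsto\Xi(0,\varphi)$ is a distribution $\bar Y$ on the compact sphere $\partial N_3$, including the tip. Apply $\Xi\mathcal A=0$ to $L^{-1}f$, where $f$ is smooth with compact support away from the tip. Using $BL^{-1}=P^{-1}B$, we obtain $\Psi=DZ'$ with $Z'=-P^{-1}\bar Y$, which is $O(w)$ at infinity. The difference $Z-Z'$ is a static Killing field of $g_H$. It preserves $V=1/z$, so it generates a Euclidean motion of $x$. The reflections force it to vanish. Again $Z\to0$ at infinity.

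Now $PZ=0$ makes $|Z|$ subharmonic. Near a tip, $1/r$ is superharmonic and $|Z|=o(1/r)$, so $|Z|$ is bounded there by its maximum on a small hemisphere. Since $Z$ vanishes on the boundary and at infinity, the maximum principle gives $Z=0$. Hence $\Psi=0$ and $Y=0$, which proves the claim.

\subsection{Joining the blocks}

The blocks are now fixed. For small $\eta>0$, scale lengths in the throat block by $\eta^4$ and in the funnel by $\eta^3$. Insert the throat block at the tip of the funnel, and the funnel at the tip of the star.

We describe each of the two necks in the units of its outer block. The inner block then has relative size $\varepsilon=\eta$ or $\varepsilon=\eta^3$. Identify $\varepsilon$ times its end coordinates with the tip coordinates, and rescale $t$ so that the limiting values of $V$ agree. Let $\bar g$ be the inner metric for $r\le\varepsilon^{1/2}$ and the outer metric for $r\ge2\varepsilon^{1/2}$, interpolating in between. Throughout the neck, $\bar g$ differs from the flat metric by
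\begin{equation}\label{neck}
O(r+\varepsilon/r),
\end{equation}
with a factor $1/r$ for each derivative. The resulting manifold $N$ has compact boundary, no tips, and only the AdS end.

Use the norms above on $N$, with $\varrho$ now the local length scale in the units of the star and
\[
\omega=(\eta^4/\varrho)^{1/2},
\]
multiplied by $w$ on the AdS end. This weight is uniformly bounded. On each block it is comparable to a constant multiple of the earlier weight.

The error $\mathcal F(0)$, computed with $\tau=1$, has three sources. In the inner neck, interpolation gives a rescaled error $O(\eta^{1/2})$ where $\omega\sim\eta^{1/4}$. In the outer neck it gives $O(\eta^{3/2})$ where $\omega\sim\eta^{5/4}$. The cosmological term omitted in the two small blocks gives $O(\varrho^2)$ where $\varrho\le2\eta^{3/2}$. Altogether,
\begin{equation}\label{err}
\|\mathcal F(0)\|\le C\eta^{1/4}.
\end{equation}

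The operator $\mathcal A$ of $\bar g$ has a right inverse bounded uniformly in $\eta$. To construct it, split the data among the blocks with cutoffs at $r\sim\varepsilon^{1/2}$, and apply the right inverse of each block. In each neck, cut off the outer solution between $r\sim\varepsilon^{1/2}$ and $r=\varepsilon^{3/4}$, and the inner solution between $r\sim\varepsilon^{1/2}$ and $r=\varepsilon^{1/4}$. Take these cutoffs to be functions of $\log r/\log\varepsilon$, equal to one on the support of the corresponding data. Their commutators with $\mathcal A$ have norm $O(1/|\log\eta|)$. On their supports, $\mathcal A$ differs from the operator of the block by $O(\eta^{1/4})$. The sum of the three solutions thus inverts $\mathcal A$ up to an error that tends to zero, and a Neumann series removes this error.

Since $\omega$ is bounded, \eqref{sob} shows that the nonlinear part $\mathcal N(q)=\mathcal F(q)-\mathcal F(0)-\frac12Lq$ satisfies
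\[
\|\mathcal N(q)-\mathcal N(q')\|\le C(\|q\|+\|q'\|)\,\|q-q'\|
\]
for small $q,q'$, uniformly in $\eta$. The contraction mapping theorem now gives a solution of
\begin{equation}\label{sol}
\mathcal F(q)=0,\qquad B_{\bar g}q|_{\partial N}=0,\qquad \|q\|\le C\eta^{1/4}.
\end{equation}
It is smooth in the interior by elliptic regularity. The one-form $W$ is continuous, vanishes on $\partial N$ and is $O(w)$ at infinity. By \eqref{mp}, $g=\bar g+q$ is an exact static solution of the bulk equation.

\section{Energy conditions and traversability}\label{sec:ec}

We now place the brane in this bulk. In each neck, the tip $y=F(s)$ of the outer block and the end \eqref{end} of the inner block have the same slope $c$. For a large constant $K_1$, take the boundary to be
\begin{equation}\label{Fe}
y=F_\varepsilon(s)=F(s)-(\varepsilon s)^{1/2}-\varepsilon A,\qquad K_1\varepsilon\le s\le1/K_1.
\end{equation}
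Cut off the last two terms on $1/K_1\le s\le2/K_1$, and cut off $F(s)-cs$ on $K_1\varepsilon/2\le s\le K_1\varepsilon$. In the units of the adjacent block, each transition differs from that block's boundary by $O(\varepsilon^{1/2})$ in $C^2$. This joins $\Omega_1$, $\Omega_2$ and $\Omega_3$ into one smooth domain $\Omega$ in the interior of $N$.

On the interval \eqref{Fe}, put $\lambda=s^{1/2}+(\varepsilon/s)^{1/2}\le2K_1^{-1/2}$. The definition of a tip, together with \eqref{sob}, \eqref{neck} and \eqref{sol}, gives
\[
F_\varepsilon'=c+O(\lambda),\qquad sF_\varepsilon''\ge\lambda/C,\qquad E\le C(\lambda^2+\eta^{1/4}\lambda).
\]
Criterion \eqref{cone} therefore holds in both necks if $K_1$ is large and $\eta$ is small. Fix such a $K_1$.

What remains of the brane is one compact piece in each block and the end of the star. On the compact pieces, as $\eta\to0$, the rescaled metric converges in $C^1$ and the boundary converges in $C^2$ to those of the block. In the two small blocks the rescaled value of $\tau$ tends to zero. These pieces are admissible by (a). On the end of the star, $q$ changes the curvatures by $O(\eta^{9/4}\langle s\rangle^{-4})$, which is smaller than the margin in \eqref{dust}. Thus \eqref{adm} holds on all of $\partial\Omega$. With \eqref{rho} and \eqref{dust}, this proves (iii).

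Discard $N\setminus\Omega$, return to Lorentzian signature and join two copies of $\mathbb R\times\Omega$. Outside a compact set, $\Omega=\{z\ge z_0\}$, and the metric differs from AdS by $O((s^2+z^2)^{-1/2})$ in a static orthonormal frame, as do its derivatives. This proves (i).

The funnel and the star add no topology, so the brane has the topology \eqref{top}. At large $s$, its metric is the Lorentzian form of $g_\partial/z_0^2$ up to $O(s^{-4})$. It is therefore asymptotically flat, with positive mass. The spatial metric is complete and $V$ lies between two positive constants, so the brane has no horizon and is geodesically complete. This proves (ii). Every spatial path, including one through the handle, can be followed by a timelike curve.

Near the bolt, each face of the wedge in Section \ref{sec:throat} converges, in units of $m$, to a Schwarzschild time slice. Given $\delta$, choose $d$ small, then the bending and rounding small, and then $\eta$ small. The two faces contain the shells in (iv), with $R_0=2m\eta^4$. Their inner spheres bound a cylinder $S^2\times[0,1]$ with strictly convex boundary. By the theorem of Meeks and Yau \cite{my}, a compact 3-manifold with convex boundary and $\pi_2\ne0$ contains a homotopically non-trivial sphere of least area, which is embedded or doubly covers an embedded projective plane. The cylinder contains no projective plane, so this sphere is embedded. It separates the two ends of the cylinder but does not separate the brane. It is the required throat, and the theorem is proved.

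The WH is also a shortcut. In the metric \eqref{flamm}, the spheres $R=2R_0$ on the two sides are a distance
\[
2\left[\sqrt2+\log(1+\sqrt2)\right]R_0<5R_0
\]
apart. The same bound holds on our brane for sufficiently small parameters, since the rounded edge can be made arbitrarily narrow. A path on the brane that joins these spheres without crossing the throat must cross both shells, so its length there is at least of order $R_0/\delta$. The lapse is nearly constant over this whole region. The ratio of the light travel times, outside to inside, therefore grows without bound as $\delta\to0$.

\section{Concluding remarks}\label{sec:con}

We have shown that the RS II model with an empty bulk contains static, asymptotically flat, traversable WHs made of non-exotic matter. Compared with \cite{bmcr} and other studies of the effective equations, the Weyl stresses here come from a global 5D solution with the RS asymptotics. The result holds for every positive tension, and the energy conditions hold for the physical tensor $T_{\mu\nu}$ in all directions. Compared with \cite{mm}, existence is proved, no gauge field is needed, the mouths stay at rest, and the WH can be an arbitrarily good shortcut.

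In GR, properties (ii) and (iii) cannot hold together \cite{fsw}. There is no conflict with censorship in five dimensions, because our bulk is simply connected, as in the picture of \cite{mm}.

The construction has limitations. The matter is an anisotropic fluid defined by the junction condition, rather than the perfect fluid of \cite{bmcr}, and we give neither a field model for it nor a stability analysis. The throat is much smaller than the AdS radius, so these WHs are not macroscopic like those of \cite{mm}. The ratio of the two lengths does not depend on $\sigma$, so the curvature is sub-Planckian if the AdS radius is large enough in Planck units. Finally, we have constructed the static region of the bulk and make no claim about its extension through the Poincar\'e horizon.

\end{document}
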